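\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\nT{\widetilde{T}}
\newcommand\af{\boldsymbol{a}}

\begin{document}

\title[Representations of \texorpdfstring{$\af$}{a}-function value 1]{An elementary approach to Coxeter group representations of \texorpdfstring{$\af$}{a}-function value 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Hu's characterization of the Coxeter group representations of $\af$-function value $1$, and of Hu's description of the irreducible ones for simply laced graphs with at most one cycle. The proofs use neither cells nor positivity.
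\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kazhdan and Lusztig \cite{KL79} constructed a basis $\{C_w\}$ of the Hecke algebra of a Coxeter group $(W,S)$, and Lusztig \cite{Lus85} measured the degrees of its structure constants by a function $\af$ on $W$.
The $\af$-function value of a representation is the largest $\af(w)$ for which $C_w$ acts by a nonzero operator.
Value $0$ means that $W$ acts trivially.
The next case, which includes the geometric representation, is the subject of two theorems of Hu \cite{Hu}.
We reprove both in full generality.

The first (Theorem \ref{thm-char}) says that a nontrivial representation has $\af$-function value $1$ exactly when no two distinct generators $r,t$ with $m_{rt}<\infty$ negate the same nonzero vector.
The proof in \cite{Hu} uses the irreducible representations of dihedral groups, the Matsumoto--Tits theorem, Lusztig's description of the subregular cell \cite{Lus83}, and the monotonicity of $\af$ along the cell order.
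For a general Coxeter group, the standard proof of monotonicity depends on the positivity theorem of Elias and Williamson \cite{EW14}.
Our proof takes about a page and needs none of these results.
It starts from the definition of $\af$ and from elementary formulas in \cite[\S 2]{KL79}.

Like Hu, we argue by induction on length with the formula for $C_sC_w$.
Two observations account for the savings.
First, every left descent of $w$ negates the image of $C_w$.
The induction can therefore stop at any element with two left descents, and there is no need to locate a braid in $w$ and strip off the letters on both sides of it.
Second, if $w$ has only one reduced expression, then the factor $q^{1/2}+q^{-1/2}$ enters the coefficient of $C_w$ in $C_xC_y$ at most once.
This gives $\af(w)\le 1$ directly.
That inequality is known; in \cite[Corollary 3.1]{Xu19} and \cite{Hu} it is obtained from the theory of cells.

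The second theorem (Theorem \ref{thm-R}) concerns connected simply laced graphs with at most one cycle.
Its essential content is that the generators act by reflections in every irreducible representation of $\af$-function value $1$.
In \cite{Hu}, trees and graphs with a cycle are treated separately, by constructing subrepresentations and computing in bases.
We show in a few lines that the $(-1)$-eigenspace of a generator is an irreducible representation of the fundamental group of the graph, and this group is cyclic in both cases.
The maps we attach to edges are those of \cite{Hu}.
The role of the fundamental group is known from the work of Bondal and Zhdanovskiy on reduced Temperley--Lieb algebras \cite{BZ15,BZ21}, and from work on the subregular $J$-ring \cite{Xu19,DPWX22}.
No result of these papers is assumed.

Section \ref{sec-pre} states the facts that we take from the literature.
Sections \ref{sec-char} and \ref{sec-sl} prove the two theorems, and Subsection \ref{subsec-app} derives the explicit list of irreducible representations.

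\section{Preliminaries} \label{sec-pre}

Representations are complex and may have infinite dimension.

\subsection{Descents and rigid elements}

Let $(W,S)$ be a Coxeter group with $S$ finite.
Write $e$ for its identity, $m_{rt}$ for the order of $rt$, $\ell$ for the length, and $<$ for the Bruhat order.
The left descent set $\cL(w):=\{s\in S\mid sw<w\}$ consists of the first letters of the reduced expressions of $w$.
Call $w$ \emph{rigid} if it has exactly one reduced expression.
Thus $e$ is rigid, and for $w\ne e$,
\begin{equation} \label{eq-rigid}
  w \text{ is rigid} \iff \cL(w)=\{s\} \text{ for some } s, \text{ and } sw \text{ is rigid}.
\end{equation}

If $r\ne t$ both lie in $\cL(w)$, then $m_{rt}<\infty$.
Indeed, let $u$ be the shortest element of the coset $\langle r,t\rangle w$.
Then $\ell(yu)=\ell(y)+\ell(u)$ for all $y\in\langle r,t\rangle$ \cite[\S 2.4]{BB05}.
So $wu^{-1}$ has both $r$ and $t$ as left descents, which is impossible in an infinite dihedral group.

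\subsection{The Kazhdan--Lusztig basis and the function \texorpdfstring{$\af$}{a}}

The Hecke algebra $\cH$ has a $\bZ[q^{\pm1/2}]$-basis $\{\nT_w\}_{w\in W}$, with $\nT_x\nT_y=\nT_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$, and $(\nT_s-q^{1/2})(\nT_s+q^{-1/2})=0$ for $s\in S$.
Let $\{C_w\}_{w\in W}$ be the basis of \cite[Theorem 1.1]{KL79}, so that $C_e=1$ and $C_s=\nT_s-q^{1/2}$.
We say that $C_z$ \emph{occurs} in an element of $\cH$ if its coefficient there is nonzero.
Put $\delta:=q^{1/2}+q^{-1/2}$.

\begin{proposition}[{\cite[\S 2.3 and Lemma 2.6]{KL79}}] \label{prop-KL}
There are integers $\mu(z,w)$, for $z<w$, such that the following hold.
\begin{enumerate}
  \item For $s\in S$ and $w\in W$,
  \begin{equation} \label{eq-mult}
    C_sC_w=
    \begin{cases}
      -\delta\, C_w, & \text{if } s\in\cL(w),\\[2pt]
      C_{sw}+\displaystyle\sum_{z<w,\ s\in\cL(z)}\mu(z,w)\,C_z, & \text{if } s\notin\cL(w).
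    \end{cases}
  \end{equation}
  \item \label{KL-2} If $z<w$ and $t\in\cL(w)\setminus\cL(z)$, then $\mu(z,w)\ne0$ if and only if $w=tz$.
  \item If $r\ne t$ and $m:=m_{rt}<\infty$, then the longest element $w_{rt}$ of $\langle r,t\rangle$ satisfies
  \begin{equation} \label{eq-dih}
    C_{w_{rt}}=\sum_{y\in\langle r,t\rangle}(-q^{1/2})^{m-\ell(y)}\,\nT_y .
  \end{equation}
\end{enumerate}
\end{proposition}

Write $C_xC_y=\sum_w h_{x,y,w}C_w$.
By definition \cite{Lus85},
\[
  \af(w):=\inf\{i\in\bZ_{\ge0}\mid q^{i/2}h_{x,y,w}\in\bZ[q^{1/2}]\text{ for all }x,y\in W\}.
\]
By \eqref{eq-mult}, every $C_u$ occurring in an element of $C_t\cH$ has $t\in\cL(u)$.
Since $-\delta\,C_xC_y=C_tC_xC_y$ for $t\in\cL(x)$, we get the familiar rule
\begin{equation} \label{eq-desc}
  h_{x,y,u}\ne0\implies\cL(x)\subseteq\cL(u).
\end{equation}

\begin{example} \label{eg-a}
We have $\af(e)=0$ by \eqref{eq-desc}, and $\af(s)\ge1$ because $h_{s,s,s}=-\delta$.
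By \eqref{eq-mult}, both $\nT_r$ and $\nT_t$ multiply $C_{w_{rt}}$ by $-q^{-1/2}$.
Hence \eqref{eq-dih} gives
\[
  C_{w_{rt}}^2=(-1)^m\Bigl(\sum_{y\in\langle r,t\rangle}q^{m/2-\ell(y)}\Bigr)C_{w_{rt}},
\]
and so $\af(w_{rt})\ge m\ge2$.
\end{example}

\section{Representations of \texorpdfstring{$\af$}{a}-function value 1} \label{sec-char}

\subsection{Overview}

We let $\cH$ act on a representation $V$ of $W$ through $q^{1/2}\mapsto1$ and $\nT_w\mapsto w$.
Put $V_s^-:=\{v\in V\mid sv=-v\}$.
Since $C_s$ acts as $s-1$ and $\delta$ as $2$, the first case of \eqref{eq-mult} says that
\begin{equation} \label{eq-image}
  C_wV\subseteq V_s^-\quad\text{for every } s\in\cL(w).
\end{equation}

\begin{definition}[{see \cite[Definition 3.1]{Hu}}]
A nonzero representation $V$ has \emph{$\af$-function value} $N$ if $N$ is the maximum of the set $\{\af(w)\mid C_wV\ne0\}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.4]{Hu}}] \label{thm-char}
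For a nonzero representation $V$ of $W$, the following are equivalent:
\begin{enumerate}
  \item \label{c1} $C_wV=0$ whenever $\af(w)>1$;
  \item \label{c2} $V_r^-\cap V_t^-=0$ whenever $r,t\in S$ are distinct and $m_{rt}<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark} \label{rmk-value}
If $W$ acts trivially, then $C_wV=0$ for all $w\ne e$ by \eqref{eq-image}, and $V$ has value $0$.
Otherwise $C_sV\ne0$ for some $s\in S$, and $\af(s)\ge1$.
So $V$ has $\af$-function value $1$ if and only if the action is nontrivial and the conditions of the theorem hold.
\end{remark}

\subsection{Proof of Theorem \ref{thm-char}}

The first lemma belongs to Lusztig's description of the subregular cell (\cite[Proposition 3.8]{Lus83}; see also \cite[Chapter 12]{Bon17}).
We prove the small part that we need.

\begin{lemma} \label{lem-closed}
If $w$ is not rigid and $C_z$ occurs in $C_sC_w$, where $s\in S$, then $z$ is not rigid.
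\end{lemma}

\begin{proof}
This is clear if $z=w$ or $z=sw>w$.
Otherwise \eqref{eq-mult} gives $z<w$, $\mu(z,w)\ne0$ and $s\in\cL(z)\setminus\cL(w)$.
Suppose that $z$ is rigid.
Then $\cL(z)=\{s\}$ is disjoint from $\cL(w)$, so every $t\in\cL(w)$ satisfies $w=tz$ by Proposition \ref{prop-KL}\eqref{KL-2}.
Thus $w$ has a single left descent $t$, and $tw=z$ is rigid.
By \eqref{eq-rigid}, $w$ is rigid, a contradiction.
\end{proof}

\begin{lemma} \label{lem-degree}
If $w$ is rigid, then $h_{x,y,w}\in\bZ+\bZ\delta$ for all $x,y\in W$.
In particular, $\af(w)\le1$.
\end{lemma}

\begin{proof}
We use induction on $\ell(x)$, for all rigid $w$ at once.
The case $\ell(x)\le1$ follows from $C_e=1$ and \eqref{eq-mult}.
Otherwise write $x=sx'$ with $s\in\cL(x)$, and choose $t\in\cL(x')$.
Then $t\ne s$.
Multiplying the formula \eqref{eq-mult} for $C_sC_{x'}$ by $C_y$ on the right gives
\[
  h_{x,y,w}=\sum_{u\in W}h_{s,u,w}\,h_{x',y,u}-\sum_{z<x',\ s\in\cL(z)}\mu(z,x')\,h_{z,y,w}.
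\]
The second sum lies in $\bZ+\bZ\delta$ by induction.
In a nonzero term of the first sum, $u$ is rigid by Lemma \ref{lem-closed}, so $h_{x',y,u}\in\bZ+\bZ\delta$ by induction.
Moreover, the only left descent of $u$ is $t$, by \eqref{eq-desc}.
Hence $s\notin\cL(u)$, and $h_{s,u,w}\in\bZ$ by \eqref{eq-mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-char}]
Let $r\ne t$ and $m:=m_{rt}<\infty$.
By \eqref{eq-dih},
\begin{equation} \label{eq-sign}
  C_{w_{rt}}v=(-1)^m\,2m\,v\quad\text{for } v\in V_r^-\cap V_t^-.
\end{equation}
Since $\af(w_{rt})>1$ by Example \ref{eg-a}, condition \eqref{c1} implies condition \eqref{c2}.

Now assume \eqref{c2}.
By Lemma \ref{lem-degree}, it is enough to show that $C_wV=0$ for every non-rigid $w$, and we do so by induction on $\ell(w)$.
If $w$ has two left descents $r\ne t$, then $m_{rt}<\infty$, and \eqref{eq-image} gives $C_wV\subseteq V_r^-\cap V_t^-=0$.
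Otherwise $\cL(w)=\{s\}$, and $sw$ is not rigid by \eqref{eq-rigid}.
By \eqref{eq-mult} and Lemma \ref{lem-closed}, $C_sC_{sw}-C_w$ is a linear combination of elements $C_z$ with $z$ non-rigid and shorter than $w$.
These $C_z$ and $C_{sw}$ annihilate $V$ by induction, hence so does $C_w$.
\end{proof}

\begin{remark}
Suppose one grants, as in \cite{Hu}, that $\af(s)=1$ and that $\af(z)\ge\af(w)$ whenever $C_z$ occurs in $C_sC_w$.
Then both lemmas, and rigidity itself, can be dropped.
Assume \eqref{c2}, and let $w$ be a shortest element with $\af(w)>1$ and $C_wV\ne0$.
Then $\ell(w)\ge2$, and $\cL(w)=\{s\}$ for some $s$ by \eqref{eq-image}.
For $t\in\cL(sw)$, Proposition \ref{prop-KL} shows that $C_{sw}$ occurs in $C_tC_w$.
So $\af(sw)>1$, and then $\af(z)>1$ for every $C_z$ occurring in $C_sC_{sw}$.
Minimality and \eqref{eq-mult} now give $C_wV=0$, a contradiction.
\end{remark}

\section{The simply laced case} \label{sec-sl}

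\subsection{Overview}

In this section $(W,S)$ is irreducible and simply laced.
That is, $m_{rt}\in\{2,3\}$ for $r\ne t$, and the graph $G$ on $S$ whose edges are the pairs with $m_{rt}=3$ is connected.

\begin{definition}[{\cite{Hu24}, \cite[Definition 4.2]{Hu}}]
A representation $V$ is an \emph{R-representation} if the spaces $V_s^-$, $s\in S$, are pairwise distinct lines which together span $V$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.3]{Hu}}] \label{thm-R}
If $G$ has at most one cycle, then every irreducible representation $V$ of $W$ with $\af$-function value $1$ is an R-representation.
In particular, $\dim V\le|S|$.
\end{theorem}

A \emph{walk} is a sequence $(t_0,\dots,t_k)$, $k\ge0$, of vertices in which consecutive terms are adjacent.
The fundamental group $\pi_1(G,s)$ consists of the walks from $s$ to $s$, modulo the removal of backtracks $(\dots,r,t,r,\dots)\mapsto(\dots,r,\dots)$.
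We compose walks from right to left.
This group is free, with one generator for each edge outside a spanning tree \cite[\S 1.A]{Hat02}.
Distinct such edges close up distinct cycles, so $\pi_1(G,s)$ is cyclic when $G$ has at most one cycle.

\subsection{Proof of Theorem \ref{thm-R}}

Let $V$ be irreducible of $\af$-function value $1$.
For now $G$ may have any number of cycles.
Let $p_s$ be the operator $s-1$ on $V$, whose image is $V_s^-$.
Expanding the products and comparing with \eqref{eq-dih}, we see that $C_{w_{rt}}$ acts as $p_rp_t$ if $m_{rt}=2$, and as $p_rp_tp_r-p_r$ if $m_{rt}=3$.
Since $\af(w_{rt})>1$, we obtain
\begin{equation} \label{eq-TL}
  p_r^2=-2p_r,\qquad p_rp_t=0\ \ (m_{rt}=2),\qquad p_rp_tp_r=p_r\ \ (m_{rt}=3).
\end{equation}
To a walk $\gamma=(t_0,\dots,t_k)$ attach the map
\[
  f_\gamma:=p_{t_k}\cdots p_{t_1}\colon V_{t_0}^-\to V_{t_k}^-,
\]
which is the identity if $k=0$.
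For adjacent $r$ and $t$, the last relation says that $p_rp_t$ is the identity on $V_r^-$, so removing a backtrack does not change $f_\gamma$.
Therefore each $f_\gamma$ is invertible, with inverse given by the reversed walk, and $\pi_1(G,s)$ acts on $V_s^-$.
As $G$ is connected and $V$ is nontrivial, every $V_s^-$ is nonzero.

\begin{lemma} \label{lem-irr}
For every $s\in S$, the representation $V_s^-$ of $\pi_1(G,s)$ is irreducible.
\end{lemma}

\begin{proof}
Let $0\ne v\in V_s^-$, let $\gamma$ be a walk from $s$ to some vertex $t$, and let $r\in S$.
By \eqref{eq-TL}, the vector $p_rf_\gamma v$ equals $-2f_\gamma v$ if $r=t$, and equals $0$ if $m_{rt}=2$.
If $m_{rt}=3$, it is the vector attached to $\gamma$ extended by $r$.
In all cases it is a multiple of $f_{\gamma'}v$ for a walk $\gamma'$ from $s$ to $r$.
Hence the vectors $f_\gamma v$ span a nonzero subrepresentation, which must be $V$.
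Taking $r=s$, we conclude that $V_s^-=p_sV$ is spanned by the $\pi_1(G,s)$-orbit of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-R}]
The group $\pi_1(G,s)$ is cyclic, so Lemma \ref{lem-irr} makes $V_s^-$ a simple $\bC[X^{\pm1}]$-module.
Every maximal ideal of this ring has the form $(X-x)$ with $x\in\bC^\times$, so $V_s^-$ is a line.
These lines are pairwise distinct by Theorem \ref{thm-char}.
Their sum contains the image of every $p_s$, so it is a subrepresentation and equals $V$.
\end{proof}

\begin{remark}
The relations \eqref{eq-TL} say that the idempotents $-p_s/2$ define a module over the reduced Temperley--Lieb algebra $B_{1/4}(G)$, whose connection with $\pi_1(G,s)$ is explained in \cite[\S\S 2.2--2.4]{BZ15}.
Lemma \ref{lem-irr} is an instance of the classical fact that, for an idempotent $\epsilon$ in an algebra $A$ and a simple $A$-module $V$, the $\epsilon A\epsilon$-module $\epsilon V$ is simple or zero.
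\end{remark}

\subsection{Appendix: The list of irreducible representations} \label{subsec-app}

In \cite{Hu}, the list of the representations in Theorem \ref{thm-R} is quoted from \cite{Hu24}.
It can also be recovered from Lemma \ref{lem-irr}, by a construction in the spirit of \cite{BZ15,BZ21} that works for any number of cycles.

Fix $o\in S$ and a spanning tree of $G$, and let $\gamma_s$ be the path from $o$ to $s$ in the tree.
For adjacent $s$ and $t$, let $g_{st}\in\pi_1(G,o)$ be the class of the walk that follows $\gamma_t$, steps to $s$, and returns along $\gamma_s$.
Then $g_{st}g_{ts}=1$.
Given an irreducible representation $M$ of $\pi_1(G,o)$, let $\widetilde V_M:=\bigoplus_{s\in S}M\alpha_s$ be a direct sum of copies of $M$.
For $u\in M$, set
\[
  p_s(u\alpha_t):=
  \begin{cases}
    -2u\alpha_s, & \text{if } s=t,\\
    0, & \text{if } m_{st}=2,\\
    (g_{st}u)\alpha_s, & \text{if } m_{st}=3.
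  \end{cases}
\]
These operators satisfy \eqref{eq-TL}.
Consequently the operators $1+p_s$ are involutions, they commute when $m_{st}=2$, and for $m_{st}=3$ the product
\[
  (1+p_s)(1+p_t)(1+p_s)=1+p_s+p_t+p_sp_t+p_tp_s
\]
is symmetric in $s$ and $t$.
So $s\mapsto1+p_s$ defines a representation of $W$.
Let $U:=\bigcap_s\ker p_s$ be its space of fixed vectors, and put $V_M:=\widetilde V_M/U$.

\begin{proposition}
The maps $M\mapsto V_M$ and $V\mapsto V_o^-$ are mutually inverse bijections between the isomorphism classes of irreducible representations of $\pi_1(G,o)$ and those of irreducible representations of $W$ with $\af$-function value $1$.
\end{proposition}

\begin{proof}
By \eqref{eq-TL}, the maps $f_\gamma$ are also defined for $\widetilde V_M$, where they are isomorphisms between the summands $M\alpha_s=p_s\widetilde V_M$.
A closed walk $(t_0,\dots,t_k)$ at $o$ acts on $M\alpha_o$ by $g_{t_kt_{k-1}}\cdots g_{t_1t_0}$, which is its class in $\pi_1(G,o)$.

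A subrepresentation not contained in $U$ has a nonzero vector in some $M\alpha_s$, hence in $M\alpha_o$.
It then contains $M\alpha_o$, and therefore every summand.
Since $U\cap M\alpha_o=0$, it follows that $V_M$ is the unique irreducible quotient of $\widetilde V_M$, and that $(V_M)_o^-=p_oV_M\simeq M$.
Each $C_{w_{rt}}$ annihilates $V_M$ by \eqref{eq-TL}.
So $V_M$ has $\af$-function value $1$, by \eqref{eq-sign}, Theorem \ref{thm-char} and Remark \ref{rmk-value}.

Conversely, let $V$ be irreducible of value $1$.
Then $M:=V_o^-$ is irreducible by Lemma \ref{lem-irr}.
The nonzero map $\widetilde V_M\to V$, $u\alpha_s\mapsto f_{\gamma_s}u$, commutes with every $p_s$, by \eqref{eq-TL} and the definition of $g_{st}$.
Hence $V\simeq V_M$.
\end{proof}

If $G$ is a tree, then $M=\bC$ and $\widetilde V_M$ is the geometric representation, so its irreducible quotient is the only representation on the list.
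If $G$ has one cycle, exactly one edge $\{s,t\}$ lies outside the spanning tree, and $M$ is a line on which $g_{st}$ acts by an arbitrary $x\in\bC^\times$.
This gives the pairwise non-isomorphic representations $V_x$ of \cite[\S 4.3]{Hu}.

\end{document}
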